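\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cn}{\mathcal{C}_{n,\alpha}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\setlist[enumerate]{label=(\alph*),leftmargin=*}

\title{Exact minimax risk of change point detection\\ in Gaussian processes on a fixed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
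\maketitle

\begin{abstract}
We consider testing for a jump in the mean of a stationary Gaussian process that is observed at $n$ equispaced points of $[0,1]$ and has spectral density of order $|\omega|^{-2\nu-1}$. Keshavarz, Scott and Nguyen showed that the generalized likelihood ratio test (GLRT) detects jumps of order $n^{-\nu}\sqrt{\log n}$. They proved a lower bound of order $n^{-\nu}$ for half-integer $\nu$ and conjectured it for all $\nu$. We determine the minimax risk up to an additive $o(1)$ for every $\nu>0$, assuming only that the power law holds from above pointwise and from below on average. This proves the conjecture, shows that the logarithm is necessary, and gives the sharp constant. For the Mat\'ern, powered exponential and rational classes, the minimax risk is attained by a single test that uses neither the covariance, nor the smoothness, nor the baseline mean. Three counterexamples delimit these results. The conjecture fails with no lower bound on the spectrum, the GLRT can miss the sharp constant, and for oscillating spectra no test that is ignorant of the covariance and the mean attains that constant uniformly.
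\end{abstract}

\section{Introduction}

A jump in the mean of a continuous process becomes easier to see as the sampling gets denser, and more so when the paths are smooth. This paper determines how small such a jump can be. Let $G$ be a centered stationary Gaussian process with covariance function $K$ and spectral density $\hat K$. We observe
\begin{equation}\label{model}
X_k=\mu+\frac b2\,\zeta_t(k)+G(k/n),\qquad k=1,\dots,n,
\end{equation}
where $\zeta_t(k)=-1$ for $k\le t$ and $\zeta_t(k)=1$ for $k>t$. The task is to decide whether $b=0$ when the location $t$ is unknown.

This fixed domain problem was studied by Keshavarz, Scott and Nguyen \cite{KSN}. Suppose that $K$ and $\mu$ are known and that $\hat K(\omega)\le C_K(1+\omega^2)^{-\nu-1/2}$. Their main result (Theorem 3.1 in the arXiv numbering) says that the GLRT has total error at most $\delta$ once
\begin{equation}\label{old}
|b|\ge Cn^{-\nu}\sqrt{C_K(1+1/\nu)\log(n/\delta)},
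\end{equation}
with an unspecified constant $C$. Their lower bound (Theorem 6.1) has order $n^{-\nu}$. It requires $\nu+1/2\in\mathbb N$ and a second order expansion of $\hat K$, and they conjecture that these restrictions can be removed. For unknown $K$ they treat two parametric families, with known smoothness and a change-free initial segment. Thus the optimal rate was not identified for any $\nu$, the constant was unknown, and so was the cost of not knowing the covariance.

\paragraph{Previous works.}
Apart from \cite{KSN}, the closest work that we know is that of Bibinger and Sonntag \cite{BS}. Following Lee and Mykland \cite{LM}, they take the maximum of self-normalized increments of a fractional process with unknown Hurst index $H\in(0,1)$. They obtain a Gumbel limit under the null and consistency against jumps of size $n^{-\gamma}$, $\gamma<H$. They allow time-varying volatility, which we do not, but they do not identify a detection boundary.

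Sharp boundaries under dependence are known in neighboring problems. Enikeeva et al.\ \cite{EMPW} treat a bump in short memory noise, under an assumption that excludes fixed domain covariances. Hall and Jin \cite{HJ} treat polynomially many spikes in noise of known covariance. Their boundary involves the diagonal of the precision matrix, as ours does.

We borrow several ideas. Bounding the information from below by a differencing filter comes from \cite{KSN}. The constant $J_\nu$ below is an instance of Kolmogorov's interpolation formula (see \cite{Stein}), and statistics built on interpolation errors go back to Fox \cite{Fox} and Tsay \cite{Tsay}. The truncated second moment method, and normal risk curves for a single spike in white noise, belong to Ingster's theory \cite{IS}. Lemma \ref{LemSN} plays the role for stationary sequences that Efron's inequality \cite{Efron} plays for independent symmetric variables.

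\paragraph{Overview of main results.}
Let $\Phi$ be the standard normal distribution function. For $\nu,A>0$ put
\begin{gather}
g_\nu(\lambda)=4\sin^2(\lambda/2)\sum_{j\in\Z}|\lambda+2\pi j|^{-2\nu-1},\qquad
J_\nu=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\lambda}{g_\nu(\lambda)},\label{gJ}\\
\Psi_n(b;A)=\Phi\Big(\sqrt{2\log n}-b\,n^{\nu}\sqrt{J_\nu/A}\Big).\label{Psi}
\end{gather}
Since $g_\nu(\lambda)\asymp|\lambda|^{1-2\nu}$ on $[-\pi,\pi]$, the constant $J_\nu$ is finite. For example, $J_{1/2}=1$ and $J_{3/2}=6(\sqrt3-1)$.
\begin{enumerate}[label=\arabic*.]
\item Under the hypothesis of \eqref{old} and no other, the GLRT has total error at most $\Psi_n(b;C_K)+o(1)$. No test satisfies a better bound over that class of covariances (Theorem \ref{ThmGLRT} and Corollary \ref{CorMain}).
\item The same bound holds for one test that does not depend on $K$, $\nu$, $C_K$ or $\mu$ and scans all locations, including those at the ends of the sample. Its false alarm probability is controlled in finite samples for every stationary Gaussian process (Theorem \ref{ThmSN}).
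\item For each individual $K$ whose spectral density also obeys the power law from below on average, we find the minimax risk up to $o(1)$ (Theorem \ref{ThmExact}). The minimax rate is $n^{-\nu}\sqrt{\log n}$ for all $\nu>0$. If $\hat K(\omega)\sim A|\omega|^{-2\nu-1}$, the detection boundary is $n^{-\nu}\sqrt{2A\log n/J_\nu}$.
\item The natural strengthenings of these statements are false (Propositions \ref{PropLac} and \ref{PropTri}, Theorem \ref{ThmNoAdapt}).
\end{enumerate}

\paragraph{Structure of the paper.}
Section \ref{SecForm} sets up the problem and defines the tests. Sections \ref{SecKnown} and \ref{SecUnknown} give upper bounds for known and unknown covariance. Section \ref{SecLower} contains the exact minimax risk and the counterexamples, and Section \ref{SecDisc} lists what remains open. The proofs are in Appendix \ref{AppProofs}. They rest on the lemmas of Appendix \ref{AppAux}.

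\paragraph{Notation.}
We use the convention $K(r)=\frac1{2\pi}\int e^{i\omega r}\hat K(\omega)\,d\omega$. For a sequence $a$ on $\Z$ we write $\hat a(\lambda)=\sum_k a_kz^k$, where $z=e^{-i\lambda}$. The covariance matrix of $X$ is $\Sigma_n$, and $\|y\|_n^2=y^\top\Sigma_n^{-1}y$. The all-ones vector is $\one_n$. The letters $c,C$ denote positive constants that do not depend on $n$, $b$ or $t$ and may change from line to line.

\section{Problem formulation and detection algorithms}\label{SecForm}

\subsection{Assumptions on the spectral density}

Throughout, $K(0)>0$. The first assumption is Assumption 3.1 of \cite{KSN}, without the integrability of $K$.

\begin{assu}\label{AssUp}
There are $\nu>0$ and $C_K<\infty$ such that $\hat K(\omega)\le C_K(1+\omega^2)^{-\nu-1/2}$ for all $\omega$.
\end{assu}

Our upper bounds need nothing else. The lower bounds use the following converse, which allows $\hat K$ to oscillate and to vanish on intervals.

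\begin{assu}\label{AssLow}
For the same $\nu$ and some $L>0$, $\ \liminf_{x\to\infty}x^{2\nu+1}\int_x^{x+L}\hat K(\omega)\,d\omega>0$.
\end{assu}

Both assumptions hold when $\hat K$ is bounded and $\hat K(\omega)\asymp|\omega|^{-2\nu-1}$ at infinity, which is how \cite{KSN} interpret their hypothesis. They also hold for all four polynomially decaying examples in that paper. Three of these satisfy
\begin{equation}\label{tail}
|\omega|^{2\nu+1}\hat K(\omega)=A+o\big((\log|\omega|)^{-1/2}\big),\qquad|\omega|\to\infty,
\end{equation}
and in fact with a polynomially small remainder.
\begin{enumerate}
\item \emph{Mat\'ern}: $\hat K(\omega)=A(\rho^{-2}+\omega^2)^{-\nu-1/2}$ with $A=\sqrt{4\pi}\,\sigma^2\rho^{-2\nu}\Gamma(\nu+1/2)/\Gamma(\nu)$.
\item \emph{Powered exponential}: $K(r)=\sigma^2e^{-|r/\rho|^{2\nu}}$ with $0<\nu<1$. The tail expansion of stable densities \cite{Zol} gives $A=2\sigma^2\rho^{-2\nu}\Gamma(1+2\nu)\sin(\pi\nu)$, with remainder $O(|\omega|^{-2\nu})$.
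\item \emph{Rational}: $\hat K$ is a bounded rational function with $\hat K(\omega)\sim A\omega^{-2p}$, and $\nu=p-1/2$.
\end{enumerate}
The fourth is the \emph{triangular} covariance $\sigma^2(1-|r|/\rho)_+$. Its spectral density $4\sigma^2\sin^2(\rho\omega/2)/(\rho\omega^2)$ satisfies both assumptions with $\nu=1/2$, but not \eqref{tail}.

We call $(A_n)$ an \emph{upper envelope} if $\inf_nA_n>0$ and $\hat K(\omega)\le A_n|\omega|^{-2\nu-1}$ for $|\omega|\ge\sqrt n$, for all large $n$. The constant sequence $A_n=C_K$ is always one. A \emph{lower envelope} $(B_n)$ is defined in the same way with the inequality for $\hat K$ reversed.

\subsection{The risk}

Fix $\alpha\in[0,1/2)$ and let $\Cn=\{t\in\Z:t\wedge(n-t)>\alpha n\}$. Write $\PP_{t,b}$ for the law of \eqref{model} and $\PP_0$ for the law when $b=0$. For a test $T\in\{0,1\}$ and $b>0$, define
\[
\varphi_n(T,b)=\PP_0(T=1)+\sup_{t\in\Cn,\ |b'|\ge b}\PP_{t,b'}(T=0),\qquad
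\varphi_n^*(b)=\inf_T\varphi_n(T,b).
\]
In $\varphi_n^*$ the test may use both $K$ and $\mu$. Whenever $\mu$ is known we take $\mu=0$.

\subsection{Detection procedures}

For known $K$ and $\mu=0$, put
\[
I_t=\tfrac14\|\zeta_t\|_n^2,\qquad Z_t=\frac{\zeta_t^\top\Sigma_n^{-1}X}{\|\zeta_t\|_n}.
\]
Then $Z_t\sim N(0,1)$ under $\PP_0$ and $Z_t\sim N(b\sqrt{I_t},1)$ under $\PP_{t,b}$. The GLRT with threshold $u$, written $T^u_{GLRT}$, rejects when $\max_{t\in\Cn}|Z_t|>u$.

The second test uses only the increments $Y_k=X_{k+1}-X_k$, $1\le k<n$. For $n\ge40$ let
\[
\ell=\lceil\log n\rceil,\qquad m=\lceil e^{\sqrt{\log n}}\rceil,\qquad M=\lfloor n/4\rfloor,
\]
so that $\ell\le m\le n/4$. A \emph{filter} is a finitely supported real sequence $w$ with $w_0=1$. It defines
\[
V^w_s=\sum_jw_jY_{s+j},\qquad S^w_t=\Big(\frac1M\sum_{s=t}^{t+M-1}(V^w_s)^2\Big)^{1/2}.
\]
We use two kinds of filter, and neither depends on the data. The filter $d^p$ has transform $(1-z)^p$. For $0<\nu\le\ell$, the filter $w^\nu$ is the minimizer of the quadratic form
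\[
Q_\nu(w)=\frac1{2\pi}\int_{-\pi}^\pi|\hat w|^2g_\nu\,d\lambda
\]
among filters supported in $[-m,m]$ whose transform is divisible by $(1-z)^{\lceil\nu\rceil}$. For $\epsilon\in(0,1)$, let $u(\epsilon)>1$ solve $ue^{(1-u^2)/2}=\epsilon$.

\begin{defn}\label{DefSN}
Given $\delta\in(0,1)$, let $u_1=u(\delta/(2n\ell^3))$ and $u_2=u(\delta/(4m\ell))$. The \emph{self-normalized scan} $T_{SN}$ rejects if one of the following occurs for the data $(X_1,\dots,X_n)$ or for the reversed data $(X_n,\dots,X_1)$.
\begin{enumerate}
\item $|V^w_t|>u_1S^w_t$ for some $m<t\le n/2$ and some $w=w^{j/\ell^2}$ with $1\le j\le\ell^3$.
\item $|V^w_t|>u_2S^w_t$ for some $1\le t\le m$ and some $w=d^p$ with $1\le p\le\ell$.
\end{enumerate}
\end{defn}

The window defining $S^w_t$ starts at $t$ and is not centered there. The proof of the level guarantee depends on this choice.

\section{Sharp detection rate of the GLRT: known $\Sigma_n$}\label{SecKnown}

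\begin{thm}\label{ThmGLRT}
Let $\alpha>0$, let Assumption \ref{AssUp} hold, and let $(A_n)$ be an upper envelope. With $u=\sqrt{2\log n}$,
\[
\varphi_n(T^u_{GLRT},b)\le\Psi_n(b;A_n)+o(1)\qquad\text{uniformly in }b>0.
\]
Moreover, there are $C$ and $n_0$ such that for all $n\ge n_0$ and all $\delta\in(0,1)$, the threshold $u=\sqrt{2\log(2n/\delta)}$ gives $\varphi_n(T^u_{GLRT},b)\le\delta$ whenever
\[
b\ge\Big(1+\frac C{\log n}\Big)n^{-\nu}\sqrt{\frac{A_n}{J_\nu}}\,\Big(\sqrt{2\log(2n/\delta)}+\sqrt{2\log(1/\delta)}\Big).
\]
\end{thm}

Taking $A_n=C_K$ gives \eqref{old} with an explicit leading constant. Corollary \ref{CorMain} shows that this constant is optimal.

\section{Sharp detection rate: unknown $\Sigma_n$}\label{SecUnknown}

\begin{thm}\label{ThmSN}
Let $\alpha\in[0,1/2)$ and $\mu\in\R$.
\begin{enumerate}
\item For every $n\ge40$, every $\delta\in(0,1)$ and every stationary Gaussian process $G$, we have $\PP_0(T_{SN}=1)\le\delta$.
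\item Let Assumption \ref{AssUp} hold, let $(A_n)$ be an upper envelope, and let $\delta=\delta_n$ satisfy $\log(1/\delta_n)=o(\sqrt{\log n})$. Then
\[
\varphi_n(T_{SN},b)\le\delta_n+\Psi_n(b;A_n)+o(1)\qquad\text{uniformly in }b>0.
\]
For $A_n=C_K$, the $o(1)$ term depends only on $\nu$ and $(\delta_n)$.
\end{enumerate}
\end{thm}

From now on $T_{SN}$ is run with $\delta_n=1/\log n$. It then satisfies the same asymptotic bound as the GLRT, although it uses no parametric model, no smoothness index and no change-free training segment.

\section{Minimax lower bound on the detection rate}\label{SecLower}

\subsection{The exact minimax risk}

\begin{thm}\label{ThmExact}
Let $\nu>0$ and $\alpha\in[0,1/2)$, and let Assumptions \ref{AssUp} and \ref{AssLow} hold. For $b>0$ let $x_n(b)$ be the unique solution $x$ of
\begin{equation}\label{xn}
\sum_{t\in\Cn}\Phi\big(x-b\sqrt{I_t}\big)=1.
\end{equation}
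\begin{enumerate}
\item $\sup_{b>0}\big|\varphi_n^*(b)-\Phi(-x_n(b))\big|\to0$.
\item $I_t\asymp n^{2\nu}$ uniformly in $t$. There are $0<c<C$ such that
\[
\varphi_n^*\big(cn^{-\nu}\sqrt{\log n}\big)\to1\qquad\text{and}\qquad\varphi_n^*\big(Cn^{-\nu}\sqrt{\log n}\big)\to0.
\]
\item If $(B_n)$ is a lower envelope, then $\varphi_n^*(b)\ge\Psi_n(b;B_n)-o(1)$ uniformly in $b>0$.
\end{enumerate}
\end{thm}

Part (b) proves the conjecture of \cite{KSN} in its intended two-sided form, and strengthens it by the factor $\sqrt{\log n}$. It also shows that the GLRT and $T_{SN}$ are rate optimal for every covariance covered by the theorem (for the GLRT, when $\alpha>0$). The risk in (a) is attained by comparing each $|Z_t|$ with its own threshold, close to $b\sqrt{I_t}-x_n(b)$.

\begin{cor}\label{CorMain}
Let $\nu,A>0$ and $\alpha\in[0,1/2)$. All $o(1)$ terms below are uniform in $b>0$.
\begin{enumerate}
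\item Let $\mathcal K$ be the class of covariances satisfying Assumption \ref{AssUp} with $C_K=A$. Then
\[
\sup_{K\in\mathcal K}\varphi^*_n(b)=\Psi_n(b;A)+o(1),\qquad
\sup_{K\in\mathcal K,\ \mu\in\R}\varphi_n(T_{SN},b)=\Psi_n(b;A)+o(1).
\]
\item Suppose $\hat K$ is bounded and $|\omega|^{2\nu+1}\hat K(\omega)\to A$. Put $b_n^*=n^{-\nu}\sqrt{2A\log n/J_\nu}$. For every $\epsilon\in(0,1)$,
\[
\varphi_n^*\big((1-\epsilon)b_n^*\big)\to1,\qquad\varphi_n\big(T_{SN},(1+\epsilon)b_n^*\big)\to0.
\]
\item Suppose $\hat K$ is bounded and satisfies \eqref{tail}. Then $\varphi_n^*(b)$ and $\varphi_n(T_{SN},b)$ both equal $\Psi_n(b;A)+o(1)$.
\end{enumerate}
For $\alpha>0$ and known $K$ and $\mu$, the statements about $T_{SN}$ also hold for the GLRT with $u=\sqrt{2\log n}$.
\end{cor}

\subsection{Limits of the results}

One might hope that Assumption \ref{AssLow} can be dropped by taking the largest $\nu$ in Assumption \ref{AssUp}, which is the literal hypothesis of the conjecture. That version is false by a polynomial factor.

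\begin{prop}\label{PropLac}
For each $\nu>0$ there is an integrable $K$ that satisfies Assumption \ref{AssUp} with exponent $\nu$ and with no larger exponent, and for which $\varphi_n^*(Cn^{-\nu-1/2}\sqrt{\log n})\to0$ for some $C$.
\end{prop}

The triangular covariance shows that \eqref{xn} cannot in general be replaced by a single constant, and that location dependent thresholds may be needed.

\begin{prop}\label{PropTri}
Let $K(r)=(1-2|r|)_+$ and $b_n=\sqrt{\beta\log n/n}$. Along even $n$, $\varphi_n^*(b_n)$ tends to $1$ if $\beta<6$ and to $0$ if $\beta>6$. Along odd $n$ the same holds with $4\sqrt3$ in place of $6$. Along even $n$, $\inf_u\varphi_n(T^u_{GLRT},b_n)\to1$ for every $\beta<8$.
\end{prop}

Finally, one may ask for a single test that attains the known-covariance boundary uniformly over spectral densities of a given order, with or without an asymptotic power law. No such test exists.

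\begin{thm}\label{ThmNoAdapt}
There are constants $0<c<C$ and $0<\beta_0<\beta_1$, and for each large even $n$ a finite set $\mathcal K_n$ of covariances satisfying $c\le(1+\omega^2)\hat K(\omega)\le C$, with the following property. If $b_n=\sqrt{2\beta\log n/n}$ and $\beta_0<\beta<\beta_1$, then along even $n$
\[
\max_{K\in\mathcal K_n}\ \inf_T\ \sup_\mu\ \varphi_n(T,b_n)\to0,\qquad\text{whereas}\qquad
\inf_T\ \max_{K\in\mathcal K_n}\ \sup_\mu\ \varphi_n(T,b_n)\to1.
\]
\end{thm}

\section{Discussion}\label{SecDisc}

When the spectral density has a power law tail, not knowing the covariance costs nothing in the detection boundary. When it oscillates, the cost is at most a constant factor, and it can be a constant factor. Several questions remain.
\begin{enumerate}
\item Theorem \ref{ThmNoAdapt} concerns uniform guarantees, and its covariances depend on $n$. We do not determine the exact price of adaptation for oscillating spectra.
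\item Theorem \ref{ThmExact} does not cover faster than polynomial decay, such as the Gaussian covariance function. We also do not treat irregular designs.
\item The power statements are asymptotic and their remainders vanish slowly. The tuning of $T_{SN}$ was chosen to keep the proofs short, and we have not studied it numerically.
\end{enumerate}

\appendix
\section{Proofs}\label{AppProofs}

For an upper envelope $(A_n)$ write $\tau_n=n^{-\nu}\sqrt{A_n/J_\nu}$. We use one elementary fact repeatedly. If $u_n=\sqrt{2\log n}+o(1)$ and $\epsilon_n=o((\log n)^{-1/2})$, then
\begin{equation}\label{perturb}
\sup_{y>0}\big|\Phi\big(u_n-(1+\epsilon_n)y\big)-\Phi\big(\sqrt{2\log n}-y\big)\big|\to0 .
\end{equation}
Indeed, the two arguments differ by $o(1)$ when $y\le2\sqrt{\log n}$, and otherwise both tend to $-\infty$.

\subsection{Proofs for Section \ref{SecKnown}}

\begin{proof}[Proof of Theorem \ref{ThmGLRT}]
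A union bound under the null, and the statistic at the true location under the alternative, give
\begin{equation}\label{glrtbound}
\varphi_n(T^u_{GLRT},b)\le2n\Phi(-u)+\Phi\Big(u-b\min_{t\in\Cn}\sqrt{I_t}\Big).
\end{equation}
For large $n$ we have $\alpha n\ge m$, so Lemma \ref{LemVar} bounds the minimum below by $1/((1+C/\log n)\tau_n)$. The first claim follows from \eqref{perturb} and $n\Phi(-\sqrt{2\log n})\to0$. The second follows from $\Phi(-x)\le\frac12e^{-x^2/2}$ for $x\ge0$.
\end{proof}

\subsection{Proofs for Section \ref{SecUnknown}}

\begin{proof}[Proof of Theorem \ref{ThmSN}]
(a) Under $\PP_0$ each sequence $V^w$ is centered, stationary and Gaussian. By Lemma \ref{LemSN}, $\PP_0(|V^w_t|>u(\epsilon)S^w_t)\le\epsilon$. Counting both directions, Definition \ref{DefSN} makes at most $n\ell^3$ comparisons of the first kind and $2m\ell$ of the second. Each kind contributes at most $\delta/2$.

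(b) Since $u(\epsilon)^2=2\log(1/\epsilon)+1+2\log u(\epsilon)$, we have $u_1=\sqrt{2\log n}+o(1)$ and $u_2=O((\log n)^{1/4})$. The function $\Psi_n(\cdot;A_n)$ is decreasing, so it suffices to show that $\PP_{t,b}(T_{SN}=0)\le\Psi_n(|b|;A_n)+o(1)$ uniformly in $t$ and $b$. By time reversal and sign symmetry, assume $t\le n/2$ and $b>0$. We may also assume $b>\tau_n\sqrt{\log n}$, because otherwise $\Psi_n(b;A_n)=1-o(1)$.

Take $(w,u)=(w^{\nu'},u_1)$ if $t>m$, with $\nu'$ as in Lemma \ref{LemVar}. Take $(w,u)=(d^{\lceil\nu\rceil},u_2)$ if $t\le m$. Under $\PP_{t,b}$ we have $V^w_s=V^0_s+bw_{t-s}$, where $V^0$ has the null law. Let $\sigma^2=\var V^0_t>0$, let $R$ be the covariance matrix of $(V^0_t,\dots,V^0_{t+M-1})$, and let $S^0$ be the root mean square of these $M$ variables. Then $\E(S^0)^2=\sigma^2$. The operator norm of $R$ is at most the supremum of the spectral density of $V^0$, so Lemma \ref{LemVar} gives
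\[
\var\big((S^0)^2\big)=\frac{2\tr R^2}{M^2}\le\frac{2\|R\|\sigma^2}M\le n^{-1+o(1)}\tau_n^2\sigma^2 .
\]
By Chebyshev's inequality, $(S^0)^2\le\sigma^2+n^{-1/3}\tau_n\sigma$ with probability $1-o(1)$. Since $\|w\|_2=n^{o(1)}$ by Lemma \ref{LemFilter}, on this event
\[
S^w_t\le S^0+b\|w\|_2/\sqrt M\le\sigma+n^{-1/3}\tau_n+n^{-1/3}b\le\sigma+2n^{-1/3}b .
\]
Acceptance forces $b+V^0_t\le uS^w_t$. Hence
\[
\PP_{t,b}(T_{SN}=0)\le\Phi\big(u-(1-2un^{-1/3})\,b/\sigma\big)+o(1).
\]
If $t>m$, then $\sigma\le(1+C/\log n)\tau_n$ and \eqref{perturb} gives the claim. If $t\le m$, then $\sigma\le C\tau_n$, so the argument of $\Phi$ is at most $u_2-c\sqrt{\log n}\to-\infty$. When $A_n=C_K$, all constants depend only on $\nu$.
\end{proof}

\subsection{Proofs for Section \ref{SecLower}}

Let $\pi$ be a prior on the alternatives with jump size $b$, let $L_t$ be their likelihood ratios, and let $0\le\tilde L_t\le L_t$. Put $\tilde L=\sum_t\pi_t\tilde L_t$, so that $\E_0\tilde L\le1$. Every test $T$, randomized or not, satisfies
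\begin{equation}\label{bayes}
\E_0T+\sum_t\pi_t\E_t(1-T)\ge\E_0\big[T+(1-T)\tilde L\big]\ge\E_0[1\wedge\tilde L]\ge\E_0\tilde L-(\var_0\tilde L)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmExact}]
\emph{Step 1: information and correlations.} Lemma \ref{LemVar}, and Lemma \ref{LemInfo}(b) with $|S|=1$, give $I_t\asymp n^{2\nu}$. Define $\bar u_n$ by $\Phi(-\bar u_n)=1/|\Cn|$, so that $\bar u_n=\sqrt{2\log n}+o(1)$. From \eqref{xn},
\begin{equation}\label{sandwich}
b\min_t\sqrt{I_t}-\bar u_n\le x_n(b)\le b\max_t\sqrt{I_t}-\bar u_n .
\end{equation}
Thus (b) follows from (a). So does (c), by Lemma \ref{LemInfo}(c) and \eqref{perturb}. It remains to prove (a).

Let $r_{st}=\cov(Z_s,Z_t)$. Call $s$ and $t$ \emph{close} if $|r_{st}|>(\log n)^{-2}$. Fix $t$ and let $S$ be the set of locations close to $t$. With $\kappa=1\wedge2\nu$, the Cauchy--Schwarz inequality and Lemma \ref{LemInfo}(b) give
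\[
\frac{|S|}{\log^2n}\le\sum_{s\in S}|r_{st}|\le\Big\|\sum_{s\in S}\sign(r_{st})\frac{\zeta_s}{\|\zeta_s\|_n}\Big\|_n\le C|S|^{1-\kappa/2}.
\]
So each location has at most $D_n=C(\log n)^{4/\kappa}$ close locations.

\emph{Step 2: reduction to fixed $x$.} The function $x_n$ increases continuously from $-\bar u_n$ to $\infty$, while $\varphi^*_n$ is nonincreasing with values in $[0,1]$. It therefore suffices to fix $x\in\R$, choose $b=b_n$ with $x_n(b)=x$, and show that $\varphi_n^*(b)\to\Phi(-x)$.

Put $a_t=b\sqrt{I_t}$. By Step 1, $a_t\asymp\sqrt{\log n}$ uniformly in $t$. Let $\Lambda(y)=\sum_t\Phi(y-a_t)$, so that $\Lambda(x)=1$, and fix $\eta>0$. The inequality $\Phi(-v-\eta)\le e^{-\eta v}\Phi(-v)$ for $v\ge0$ yields
\begin{equation}\label{Lambda}
\Lambda(x-\eta)\le e^{-c\eta\sqrt{\log n}},\qquad\Lambda(x+\eta)\ge e^{c\eta\sqrt{\log n}} .
\end{equation}

\emph{Step 3: upper bound.} Reject if $|Z_t|>a_t-x+\eta$ for some $t$. The false alarm probability is at most $2\Lambda(x-\eta)\to0$. Every miss probability is at most $\Phi(-x+\eta)$.

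\emph{Step 4: lower bound.} Let $y=x+\eta$. In \eqref{bayes} take
\[
\pi_t=\frac{\Phi(y-a_t)}{\Lambda(y)},\qquad L_t=e^{a_tZ_t-a_t^2/2},\qquad\tilde L_t=L_t\,\one\{Z_t\le a_t-y\}.
\]
Then $\E_0\tilde L_t=\Phi(-y)$. For large $n$ we have $a_t\ge y$, and so
\[
\pi_t\tilde L_t\le\Lambda(y)^{-1}e^{-(a_t-y)^2/2}\,e^{a_t^2/2-a_ty}\le\Lambda(y)^{-1}.
\]
The close pairs, including the diagonal, therefore contribute to $\var_0\tilde L$ at most
\[
D_n\sum_t\pi_t^2\,\E_0\tilde L_t^2\le\frac{D_n}{\Lambda(y)}\sum_t\pi_t\E_0\tilde L_t\le\frac{D_n}{\Lambda(y)},
\]
which tends to zero by \eqref{Lambda}. For any other pair $a_sa_tr_{st}=O(1/\log n)$, and a change of measure gives
\[
\E_0\tilde L_s\tilde L_t=e^{a_sa_tr_{st}}\,\PP_0\big(Z_s\le-y-a_tr_{st},\ Z_t\le-y-a_sr_{st}\big)=\Phi(-y)^2+o(1)
\]
uniformly. Thus $\var_0\tilde L\to0$, and $\liminf\varphi_n^*(b)\ge\Phi(-x-\eta)$. Let $\eta\to0$.
\end{proof}

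\begin{proof}[Proof of Corollary \ref{CorMain}]
For (a), the upper bounds are Theorem \ref{ThmSN}. For the lower bounds, apply Theorem \ref{ThmExact}(c) to $\hat K(\omega)=A(1+\omega^2)^{-\nu-1/2}$ with $B_n=A(1+1/n)^{-\nu-1/2}$, and use \eqref{perturb}. For (b) and (c), let $A_n$ and $B_n$ be the supremum and the infimum of $|\omega|^{2\nu+1}\hat K(\omega)$ over $|\omega|\ge\sqrt n$. They equal $A+o(1)$ in (b) and $A+o((\log n)^{-1/2})$ in (c). Apply the same two theorems and, for (c), also \eqref{perturb}. For the GLRT use Theorem \ref{ThmGLRT}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLac}]
Let $\psi\ge0$ be smooth, even, nonzero and supported in $[-1/2,1/2]$. Put
\[
\hat K(\omega)=\sum_{j\ge1}2^{-j(2\nu+1)}\big(\psi(\omega-2^j)+\psi(\omega+2^j)\big).
\]
Then $K$ is a Schwartz function times a bounded function, and $\nu$ is the largest admissible exponent. With $p=\lceil\nu\rceil$ we have $2p+2>2\nu+1$, so
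\[
\var V_t^{d^p}=\frac1{2\pi}\int|1-e^{i\omega/n}|^{2p+2}\hat K(\omega)\,d\omega\le C\sum_{j\ge1}2^{-j(2\nu+1)}\big(1\wedge2^j/n\big)^{2p+2}\le Cn^{-2\nu-1}.
\]
By \eqref{CS} below and the symmetry $I_t=I_{n-t}$, we get $I_t\ge cn^{2\nu+1}$ for all $t$. Apply \eqref{glrtbound} with $u=\sqrt{2\log n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropTri}]
Let $\Gamma$ be the covariance matrix of $Y$. Taking second differences of $K$ gives $n\Gamma=4I-E$, where
\[
E_{st}=2\cdot\one\{|s-t|=n/2\}\quad(n\text{ even}),\qquad E_{st}=\one\{|s-t|=(n\pm1)/2\}\quad(n\text{ odd}).
\]
For even $n$ it follows that $(\Gamma^{-1})_{tt}=n/3$, except at $t_0=n/2$, where the value is $n/4$. For odd $n$, $E$ is the adjacency matrix of a path, namely the cycle on $\Z/n\Z$ with step $(n-1)/2$ and with the vertex $0$ removed. By the Neumann series, $(\Gamma^{-1})_{tt}/n$ lies in $[1/4,1/\sqrt{12}]$. It tends to $1/\sqrt{12}$ as the distance from $t$ to the ends of the path grows.

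Write $X_1=\theta^\top Y+R$ with $R$ independent of $Y$. We have $|\cov(X_1,Y_k)|\le2/n$, and the rows of $\Gamma^{-1}$ have absolute sums at most $n/2$. Hence $|\theta_k|\le1$. Also $\var R=\|\one_n\|_n^{-2}\ge c$ by Lemma \ref{LemInfo}(a). Computing in the coordinates $(R,Y)$ gives
\begin{equation}\label{gram}
\tfrac14\zeta_s^\top\Sigma_n^{-1}\zeta_t=(\Gamma^{-1})_{st}+v_sv_t,\qquad v_s=\frac{1/2+\theta_s}{\sqrt{\var R}}=O(1).
\end{equation}
For fixed $x$, a bounded number of locations contributes $o(1)$ to the sum in \eqref{xn}. So that sum tends to $\infty$ if $\beta<6$ and to $0$ if $\beta>6$ along even $n$, and likewise with $4\sqrt3$ along odd $n$. Theorem \ref{ThmExact}(a) gives the first two claims.

Now let $n$ be even and $\beta<8$, and fix $\gamma\in(\beta/4,2)$. Suppose first that $u^2<\gamma\log n$. By \eqref{gram}, under $\PP_0$ the variables $Z_s$ with $s<t_0$ are distributed as independent centered normals of variance $1-O(1/n)$ plus multiples of one further independent normal. Condition on the latter. Shifting a centered normal only lowers the probability of $[-u,u]$, so the probability of acceptance is at most $(1-n^{-\gamma/2+o(1)})^{cn}\to0$.

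Suppose instead that $u^2\ge\gamma\log n$. Under $\PP_{t_0,b_n}$ the mean of $Z_{t_0}$ is $\sqrt{(\beta/4+o(1))\log n}$, so $|Z_{t_0}|\le u$ with probability tending to one. By \eqref{gram}, the vector $(\frac12\zeta_s^\top\Sigma_n^{-1}X)_{s\ne t_0}$ has mean of Euclidean norm $O(b_n\sqrt n)$ and covariance at least $(n/6)I$. Its law is therefore within total variation distance $O(b_n)$ of its null law. In both cases the risk is at least $1-o(1)$, uniformly in $u$. The threshold $u=0$ has risk one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNoAdapt}]
\emph{Step 1: the covariances.} Let $K_0(r)=1-|r|/2$ for $|r|\le1$ and $K_0(r)=\frac12e^{1-|r|}$ otherwise. Differentiating twice gives $\omega^2\hat K_0(\omega)=\int_1^\infty e^{1-r}(1-\cos\omega r)\,dr$. Hence $\hat K_0(\omega)\asymp(1+\omega^2)^{-1}$ on $\R$.

Write $N=n-1=2q+1$ and $\lambda_j=2\pi j/N$. Let $\chi$ be smooth, even, compactly supported and equal to one on $[-1,1]$. For $\theta\in\{-\epsilon,\epsilon\}^q$ put
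\[
K_\theta(r)=K_0(r)+\chi(r)\sum_{j=1}^q\frac{\theta_j\cos(n\lambda_jr)}{2nN\sin^2(\lambda_j/2)} .
\]
The $j$th coefficient is at most $\epsilon j^{-2}$ in absolute value. The frequencies $n\lambda_j\asymp j$ are at least $2\pi$ apart, and $\hat\chi$ decays rapidly. So $|\hat K_\theta-\hat K_0|\le C\epsilon(1+\omega^2)^{-1}$. Fix $\epsilon\in(0,1)$ so small that $\frac12\hat K_0\le\hat K_\theta\le\frac32\hat K_0$ for all $n$ and $\theta$. Let $\mathcal K_n=\{K_\theta:|\sum_j\theta_j|\le q^{2/3}\}$.

Under $K_\theta$,
\[
n\cov(Y_k,Y_{k+h})=\one\{h=0\}+\frac2N\sum_{j=1}^q\theta_j\cos(\lambda_jh),
\]
which is a circulant matrix. In the real Fourier basis, $\sqrt n\,Y$ has independent coordinates $\xi_0\sim N(0,1)$ and $\xi_j\sim N(0,(1+\theta_j)\mathrm{Id}_2)$, $1\le j\le q$. A jump $b_n$ at $t$ shifts $\xi_0$ by $b_n\sqrt{n/N}=o(1)$, and shifts $\xi_j$ by
\[
h_{j,t}=b_n\sqrt{2n/N}\,(\cos\lambda_jt,\sin\lambda_jt).
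\]

\emph{Step 2: known covariance.} Let $\Gamma$ be the covariance matrix of $Y$. Uniformly over $\mathcal K_n$ and $t$,
\[
(\Gamma^{-1})_{tt}=\frac nN\Big(1+2\sum_j\frac{1-\theta_j}{1-\epsilon^2}\Big)=\frac{(1+o(1))\,n}{1-\epsilon^2}.
\]
Compare the statistics $|(\Gamma^{-1}Y)_t|/\sqrt{(\Gamma^{-1})_{tt}}$, which do not involve $\mu$, with $\sqrt{2\log n}$. As in \eqref{glrtbound}, the risk tends to zero if $\beta>\beta_0:=1-\epsilon^2$.

\emph{Step 3: unknown covariance.} Give $\theta$ the uniform prior, under which $K_\theta\in\mathcal K_n$ with probability tending to one. Give $\mu$ a centered normal prior and, for fixed $n$, let its variance tend to infinity. Under every hypothesis, $(X_1,Y)$ then comes arbitrarily close in total variation to a pair whose first coordinate is drawn from that prior independently of $Y$. So it suffices to bound the Bayes risk of randomized tests based on $Y$.

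After averaging over $\theta$, the $\xi_j$, $j\ge1$, are under the null i.i.d.\ with density $\phi$, the equal mixture of $N(0,(1\pm\epsilon)\mathrm{Id}_2)$. By rotation invariance, the Fisher information of $\phi$ for location is $\mathcal I\cdot\mathrm{Id}_2$ for a scalar $\mathcal I$. Since $-\nabla\log\phi(\xi_j)=\E[\xi_j/(1+\theta_j)\mid\xi_j]$, Jensen's inequality gives the strict bound $\mathcal I<\E(1+\theta_j)^{-1}=1/\beta_0$. Put $\beta_1=1/\mathcal I$, and fix $\gamma$ with $\beta\mathcal I<\gamma<1$.

The derivatives of $\log\phi$ grow at most polynomially, $|\nabla\log\phi(\xi)|\le C|\xi|$, and $\phi$ has Gaussian tails. Taylor's formula therefore gives the following for $\ell_h(\xi)=\phi(\xi-h)/\phi(\xi)$ and $|h|=|h'|\le1$:
\[
\E_h\log\ell_h=\tfrac12\mathcal I|h|^2+O(|h|^3),\qquad\var_h\log\ell_h=O(|h|^2),\qquad\E_0\ell_h\ell_{h'}=1+\mathcal I\langle h,h'\rangle+O(|h|^3).
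\]
Let $L_t$ be the likelihood ratio of $Y$ for a jump at $t$. Here $|h_{j,t}|^2=2nb_n^2/N$, so $\sum_j|h_{j,t}|^3\to0$. Under that alternative, $\log L_t$ has mean $(\beta\mathcal I+o(1))\log n$ and variance $O(\log n)$. Thus $\tilde L_t=L_t\one\{L_t\le n^\gamma\}$ satisfies $\E_0\tilde L_t\to1$ and $\E_0\tilde L_t^2\le n^\gamma$.

For $s\ne t$ we have $\sum_j\cos(\lambda_j(s-t))=-1/2$. Hence $\sum_j\langle h_{j,s},h_{j,t}\rangle<0$, and $\E_0L_sL_t\le1+o(1)$ uniformly. With $\pi$ uniform on $\Cn$,
\[
\E_0\tilde L^2\le n^\gamma/|\Cn|+1+o(1)=1+o(1).
\]
By \eqref{bayes}, the Bayes risk tends to one.
\end{proof}

\section{Auxiliary results}\label{AppAux}

\begin{lem}\label{LemSN}
Let $V\in\R^M$ be a centered Gaussian vector whose covariance matrix $R$ is Toeplitz, possibly singular. For every $u>1$,
\[
\PP\Big(V_1^2>\frac{u^2}M\sum_{k=1}^MV_k^2\Big)\le u\,e^{(1-u^2)/2}.
\]
\end{lem}

\begin{proof}
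Let $s=u^2/M$ and let $\Pi$ be the orthogonal projection onto the range of $R$. Almost surely $V_1^2\le\Pi_{11}\|V\|_2^2$, so we may assume $\Pi_{11}>s$. For $\kappa\ge0$ put
\[
B=I+\kappa R,\qquad q=\kappa(RB^{-1})_{11}=1-(B^{-1})_{11}.
\]
The quantity $q$ is continuous in $\kappa$, vanishes at $\kappa=0$ and tends to $\Pi_{11}$ as $\kappa\to\infty$. Choose $\kappa$ so that $q=(u^2-1)/M$.

Let $B_k$ be the leading $k\times k$ block of $B$, with $\det B_0=1$. Since $B$ is Toeplitz, $\det B_k/\det B_{k-1}$ is the error variance for predicting one term of a stationary sequence from its $k-1$ predecessors. It is therefore nonincreasing in $k$. For $k=M$ it equals $1/(B^{-1})_{11}=1/(1-q)$, by Cramer's rule. Hence
\[
\det B\ge(1-q)^{-M}\ge e^{Mq}=e^{u^2-1}.
\]
Weighting the law of $V$ by $e^{-\kappa\|V\|_2^2/2}$ gives $(\det B)^{-1/2}$ times the law $N(0,RB^{-1})$. By Markov's inequality, the probability in question is at most
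\[
\E\exp\Big(\frac\kappa{2s}V_1^2-\frac\kappa2\|V\|_2^2\Big)=(\det B)^{-1/2}(1-q/s)^{-1/2}\le e^{(1-u^2)/2}\,u.\qedhere
\]
\end{proof}

\begin{lem}\label{LemFilter}
Uniformly for $\nu$ in a compact subset of $(0,\infty)$ and all large $m$, the filter $w=w^\nu$ satisfies
\[
Q_\nu(w)\le\frac{1+Cm^{-c}}{J_\nu},\qquad\|w\|_2^2+\sup_\lambda|\hat w(\lambda)|^2g_\nu(\lambda)\le m^C .
\]
\end{lem}

\begin{proof}
Let $p=\lceil\nu\rceil$. Separating the term $j=0$ in \eqref{gJ} shows that on $[-\pi,\pi]$ we have $1/g_\nu\asymp|\lambda|^{2\nu-1}$ and $|(1/g_\nu)'|\le C|\lambda|^{2\nu-2}$. In particular $|1-z|^{2p}g_\nu$ is bounded.

Put $\eta=m^{-1/(2p+4)}$. Let $\chi$ be even and periodic, zero on $[0,\eta]$, linear on $[\eta,2\eta]$ and one on $[2\eta,\pi]$. The function $U^*=\chi/((1-z)^pg_\nu)$ has real Fourier coefficients, and its derivative is bounded by $C\eta^{-p-2}=C\sqrt m$. So its Fourier partial sum $U$ of order $m-p$ satisfies $\|U-U^*\|_{L^2}\le Cm^{-1/2}$. Let $W=(1-z)^pU$. In the norm of $L^2(g_\nu\,d\lambda/2\pi)$,
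\[
\|W-1/g_\nu\|\le C\|U-U^*\|_{L^2}+\|(1-\chi)/g_\nu\|\le Cm^{-1/2}+C\eta^\nu\le Cm^{-c}.
\]
Since $\|1/g_\nu\|^2=J_\nu$, both $\|W\|^2$ and the constant coefficient $W_0=\langle W,1/g_\nu\rangle$ equal $J_\nu+O(m^{-c})$. The function $W/W_0$ is the transform of a filter that competes with $w^\nu$. This proves the first bound.

For the second, write $\hat w=(1-z)^p\hat v$ with $v$ supported in $[-m,m]$. As $g_\nu\ge c|1-z|^2$, the first bound shows that the coefficients of $(1-z)^{p+1}\hat v$ are bounded. The sequence $v$ is recovered from them by $p+1$ cumulative summations, each of at most $2m+2$ terms. So $\|v\|_1\le Cm^{p+2}$. Finally, $\|w\|_2\le2^p\|v\|_1$ and $|\hat w|^2g_\nu\le C\|v\|_1^2$.
\end{proof}

The sampled process $G(k/n)$ has spectral density $f_n(\lambda)=n\sum_j\hat K(n(\lambda+2\pi j))$. This means that
\[
a^\top\Sigma_na=\frac1{2\pi}\int_{-\pi}^\pi|\hat a|^2f_n\,d\lambda\qquad\text{for all }a\in\R^n.
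\]
If $V^w_t=a^\top X$ involves only observed data, then $a^\top\zeta_t/2=w_0=1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
I_t\ge1/\var V^w_t .
\end{equation}

\begin{lem}\label{LemVar}
Let Assumption \ref{AssUp} hold and let $(A_n)$ be an upper envelope. Put $\nu'=\lfloor\nu\ell^2\rfloor/\ell^2$, $w=w^{\nu'}$ and $d=d^{\lceil\nu\rceil}$. For large $n$, the null spectral densities of $V^w$ and $V^d$ are at most $n^{o(1)}\tau_n^2$, and
\[
\var V^w_t\le(1+C/\log n)^2\tau_n^2,\qquad\var V^d_t\le Cn^{-2\nu}\le C\tau_n^2 .
\]
Consequently $I_t\ge cn^{2\nu}$ for $1\le t<n$, and $\sqrt{I_t}\ge1/((1+C/\log n)\tau_n)$ for $m<t<n-m$.
\end{lem}

\begin{proof}
Since $\nu'\le\nu$, Assumption \ref{AssUp} and the envelope bound remain true with $\nu'$ in place of $\nu$. So the spectral density of $Y$ satisfies
\[
|1-z|^2f_n\le C_Kn^{-2\nu'}g_{\nu'}\ \text{ everywhere},\qquad|1-z|^2f_n\le A_nn^{-2\nu'}g_{\nu'}\ \text{ for }n^{-1/2}\le|\lambda|\le\pi .
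\]
By Lemma \ref{LemFilter}, the spectral density of $V^w$ is at most $C_Kn^{-2\nu'}m^C$, and
\[
\var V^w_t\le n^{-2\nu'}\big(A_n(1+Cm^{-c})/J_{\nu'}+C_Kn^{-1/2}m^C\big).
\]
Now $m^C=n^{o(1)}$, $m^{-c}=o(1/\log n)$ and $n^{2(\nu-\nu')}=1+O(1/\log n)$. Also $J_{\nu'}=J_\nu+O(\ell^{-2})$, because $|\partial_\nu\log g_\nu|\le C(1+|\log|\lambda||)$ locally uniformly in $\nu$. This proves the claims for $w$.

The spectral density of $V^d$ is at most $C_Kn^{-2\nu}|1-z|^{2\lceil\nu\rceil}g_\nu\le Cn^{-2\nu}$. The bounds on $I_t$ follow from \eqref{CS} and $I_t=I_{n-t}$.
\end{proof}

The last lemma uses the following classical theorem.

\begin{prop}[Logvinenko--Sereda \cite{LS}; see also \cite{Kov}]\label{PropLS}
Let $E\subset\R$ be measurable. Suppose there are $L,\gamma>0$ such that $E\cap[x,x+L]$ has measure at least $\gamma$ for every $x$. For each $R>0$ there is a constant $C$ such that $\int_\R|F|^2\le C\int_E|F|^2$ for every $F\in L^2(\R)$ whose Fourier transform is supported in $[-R,R]$.
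\end{prop}

\begin{lem}\label{LemInfo}
Let Assumptions \ref{AssUp} and \ref{AssLow} hold, and put $\kappa=1\wedge2\nu$.
\begin{enumerate}
\item $\|\one_n\|_n\le C$.
\item If $S\subset\{1,\dots,n-1\}$ and $|c_s|\le1$, then $\|\sum_{s\in S}c_s\zeta_s\|_n^2\le Cn^{2\nu}|S|^{2-\kappa}$.
\item If $(B_n)$ is a lower envelope, then $\sqrt{I_t}\le n^\nu\sqrt{J_\nu/B_n}+Cn^{\nu/2}$ for all $t$ and all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: comparison with the power law.} The function $\hat K(\omega)(1+\omega^2)^{\nu+1/2}$ is even and bounded. By Assumption \ref{AssLow}, its integral over every distant interval of length $L$ is bounded below. So for small $c$, the set $E$ on which it exceeds $c$ satisfies the hypothesis of Proposition \ref{PropLS}, with a larger $L$.

Let $H$ be the convolution of $(1+\omega^2)^{-(2\nu+1)/4}$ with a nonzero, nonnegative Schwartz function whose Fourier transform has compact support. The inequality $1+(\omega+\omega')^2\le2(1+\omega^2)(1+\omega'^2)$ gives $H(\omega)^2\asymp(1+\omega^2)^{-\nu-1/2}$. For $a\in\R^n$, the function $F(\omega)=H(\omega)\hat a(\omega/n)$ lies in $L^2$. Its Fourier transform is supported in an interval that does not depend on $n$ or $a$. Hence
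\[
a^\top\Sigma_na\ge c\int_E|F|^2\ge c\int_\R|F|^2\ge c\int_{-\pi}^\pi|\hat a(\lambda)|^2\,n(1+n^2\lambda^2)^{-\nu-1/2}\,d\lambda .
\]
Let $h\in\ell^2(\Z)$ be real, and write $\|h\|_n$ for the norm of its restriction to $\{1,\dots,n\}$. Then $\|h\|_n^2=\sup_a(\sum_ka_kh_k)^2/a^\top\Sigma_na$. Parseval's identity and the Cauchy--Schwarz inequality give the two bounds
\begin{equation}\label{dual}
\|h\|_n^2\le\frac Cn\int_{-\pi}^\pi|\hat h|^2(1+n^2\lambda^2)^{\nu+1/2}\,d\lambda,\qquad
\|h\|_n^2\le\frac1{2\pi}\int_{\{\hat h\ne0\}}\frac{|\hat h|^2}{f_n}\,d\lambda .
\end{equation}
For (a), take $h_k=\chi(k/n)$ with $\chi$ smooth, compactly supported and equal to one on $[0,1]$. Summation by parts gives $|\hat h|\le C_jn(1+n|\lambda|)^{-j}$ for every $j$, and the first bound applies.

\emph{Step 2: extending the step.} Let $\psi$ be smooth, equal to $1/2$ on $(-\infty,-1]$, to $0$ on $[0,1]$ and to $-1/2$ on $[2,\infty)$. Put $h_s(k)=\frac12\zeta_s(k)+\psi(k/n)$ for $k\in\Z$. This sequence extends $\zeta_s/2$, is bounded, and is supported in $[-n,2n]$. So $|\hat h_s|\le Cn$. With $\gamma_k=\psi((k+1)/n)-\psi(k/n)$,
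\begin{equation}\label{hs}
(e^{i\lambda}-1)\hat h_s(\lambda)=z^s+\hat\gamma(\lambda),\qquad|\hat\gamma(\lambda)|\le C_j(1+n|\lambda|)^{-j},
\end{equation}
again by summation by parts. Fix $j>2\nu$.

For (b), let $P(\lambda)=\sum_{s\in S}c_sz^s$. Apply the first bound in \eqref{dual} to $\sum_sc_sh_s$, using $|\hat h_s|\le Cn$ for $|\lambda|\le1/n$ and \eqref{hs} elsewhere. This gives
\[
\Big\|\sum_{s\in S}c_s\zeta_s\Big\|_n^2\le C|S|^2+Cn^{2\nu}\int_{-\pi}^\pi|P|^2|\lambda|^{2\nu-1}\,d\lambda .
\]
Use $|P|\le|S|$ for $|\lambda|\le1/|S|$, and $\int|P|^2\le2\pi|S|$ on the rest. The integral is then at most $C|S|^{2-\kappa}$. Since also $|S|^2\le n^{2\nu}|S|^{2-\kappa}$, (b) follows.

For (c), split $h_t=h'+h''$, where $h'$ is the part with frequencies $|\lambda|\le n^{-1/2}$. The first bound in \eqref{dual} gives
\[
\|h'\|_n^2\le C+Cn^{2\nu}\int_0^{n^{-1/2}}\lambda^{2\nu-1}\,d\lambda\le Cn^\nu .
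\]
For $n^{-1/2}<|\lambda|\le\pi$ we have $|1-z|^2f_n\ge B_nn^{-2\nu}g_\nu$, and $|1-z|\,|\hat h_t|\le1+Cn^{-\nu}$ by \eqref{hs}. The second bound in \eqref{dual} gives $\|h''\|_n\le(1+Cn^{-\nu})\,n^\nu\sqrt{J_\nu/B_n}$. Finally, $\sqrt{I_t}\le\|h'\|_n+\|h''\|_n$.
\end{proof}

\end{document}
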